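\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\wcc}{wCC}
\DeclareMathOperator{\wo}{WO}

\newcommand{\chang}{\twoheadrightarrow}
\newcommand{\rest}{\restriction}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{question*}{Question}

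\title{Compactness and weak saturation around $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from two extendible cardinals, we obtain a model in which $\aleph_\omega$ is a strong limit and $\aleph_{\omega+1}$ has the tree property and carries a strong ideal concentrating on cofinality $\omega$. Thus the theorems of Cox and Eskew that derive weak square from weak saturation fail at singular cardinals. In the other direction, we prove in ZFC that if $\aleph_\omega$ is a strong limit and every $\omega_n$ with $n \geq 2$ carries a saturated ideal, then none of these cardinals has the tree property.
\end{abstract}

\maketitle

\section{Introduction}

Which successor cardinals $\kappa$ can have the tree property while being sent to $\kappa^+$ by a generic elementary embedding with critical point $\kappa$? Saturated ideals give such embeddings. By a theorem of Shelah \cite{shelahproper}, a saturated ideal on $\mu^+$ concentrates on the ordinals of cofinality $\cf(\mu)$, and it is on this cofinality that a conflict with compactness appears. Cox and Eskew \cite{coxeskew} proved that if $\mu$ is regular and $2^{<\mu} \leq \mu^+$, then a weakly presaturated ideal on $\mu^+ \cap \cof(\mu)$ yields $\square^*_\mu$, and hence a special Aronszajn tree. Eskew \cite{eskew} reached the same conclusion from the weak Chang's Conjecture $\wcc(\mu^+,\cof(\mu))$. The restriction on cofinality matters: by work of Woodin and Sargsyan, the tree property at $\omega_2$ is compatible with a strong ideal on $\omega_2 \cap \cof(\omega)$ (see \cite{coxeskew}).

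For singular $\mu$, the evidence so far suggested an even sharper conflict. Eskew and Hayut \cite{ehsing} showed that when $\cf(\mu) = \omega$, Chang's Conjecture $(\mu^{++},\mu^+) \chang (\mu^+,\mu)$ implies $\square^*_\mu$ with no assumption on cardinal arithmetic. Our main result is that weak saturation behaves differently here. By Theorem \ref{main}, it is consistent relative to two extendible cardinals that $\aleph_\omega$ is a strong limit, $\aleph_{\omega+1}$ has the tree property, and a normal ideal on $\aleph_{\omega+1} \cap \cof(\omega)$ always gives well-founded generic ultrapowers in which $\aleph_{\omega+1}$ is sent to $\aleph_{\omega+2}^V$. Such an ideal is also compatible with Martin's Maximum, and $\aleph_\omega$ can be replaced by a limit of supercompact cardinals.

The earlier examples of such ideals at successors of singular cardinals that we know of come from lifting huge or almost-huge embeddings, as in \cite{foremanmore}. Our forcing is the L\'evy collapse, and the critical point is a successor cardinal from the start. The main observation is that a witness to $(\nu^+,\nu) \chang (\mu^+,\mu)$, for $\nu$ a singular strong limit, can be enlarged freely below $\nu$. This turns it into a supply of models that have large order-type and also admit master conditions.

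Our second result shows that the conflict below $\aleph_\omega$ is more serious than was known. The theorems of \cite{coxeskew,eskew} can be evaded by making $2^{<\mu}$ at least $\mu^{++}$. Theorem \ref{zfc} says that each further instance of the weak Chang's Conjecture, at $\mu^{++}$, $\mu^{+3}$, and so on, raises this threshold by one cardinal. So if all the $\omega_n$ for $n \geq 2$ carry saturated ideals, as in Foreman's model \cite{foremanmore}, then the tree property at $\omega_2$ implies $2^\omega > \aleph_\omega$, and the tree property at any one of them implies that $\aleph_\omega$ is not a strong limit.

We do not obtain a \emph{saturated} ideal together with the tree property at $\aleph_{\omega+1}$, and we do not know whether the cardinal arithmetic can be removed entirely from the second result. These problems are stated at the end.

In \S\ref{sec:prelim}, we collect what we need about ideals. The ZFC theorem is proved in \S\ref{sec:zfc}, and the later sections do not depend on it. In \S\ref{sec:slim}, we derive instances of Chang's Conjecture from an extendible cardinal and use them to end-extend models. We apply this to the L\'evy collapse in \S\ref{sec:levy} and add the compactness properties in \S\ref{sec:compact}.

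Our notation follows \cite{eskew}. In particular, $\ot(x)$ is the order-type of $x$, $\cof(\theta)$ and $\cof({\geq}\theta)$ are the classes of ordinals of the indicated cofinalities, and $H_\nu$ consists of the sets whose transitive closure has size less than $\nu$, also for singular $\nu$. The symbol $\lhd$ denotes a well-order of the structure at hand. A poset is $\kappa$-closed if its descending sequences of length less than $\kappa$ have lower bounds.

\section{Ideals and canonical functions}
\label{sec:prelim}

Let $\kappa$ be a successor cardinal. All ideals on $\kappa$ are assumed to be normal. Given a nonzero $\alpha<\kappa^+$ and a surjection $\sigma_\alpha : \kappa \to \alpha$, the \emph{canonical function} $\psi_\alpha$ is $\delta \mapsto \ot(\sigma_\alpha[\delta])$. Modulo clubs, it does not depend on $\sigma_\alpha$.

An ideal $\calI$ on $\kappa$ is \emph{weakly presaturated} if for every $\calI$-positive $A$ and every $f : \kappa \to \kappa$, there is $\alpha<\kappa^+$ such that $\{ \delta \in A : f(\delta) < \psi_\alpha(\delta) \}$ is $\calI$-positive. This says that all its generic ultrapower embeddings send $\kappa$ to $(\kappa^+)^V$. If $\calI$ is also precipitous, it is called \emph{strong}. We write $\ns_\kappa \rest S$ for the nonstationary ideal restricted to a stationary set $S$.

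For $A \subseteq \kappa$, we use $\wcc(\kappa,A)$ in the following form. Whenever $\chi>\kappa^+$ is regular and $\mathfrak A$ is a structure on $H_\chi$ in a countable language, there is $\delta \in A$ such that for each $\alpha<\kappa$, some $M \prec \mathfrak A$ has $M \cap \kappa = \delta$ and $\ot(M \cap \kappa^+) > \alpha$. Restricting Skolem functions to $\kappa^+$ shows that this agrees with the definition in \cite{eskew}. When $A$ is a class of ordinals, we mean its intersection with $\kappa$.

We rely on the following known facts.

\begin{theorem}
\label{facts}
Let $\kappa = \mu^+$.
\begin{enumerate}
\item\label{satwcc} A saturated, or just presaturated, ideal on $\kappa$ is strong and concentrates on $\cof(\cf(\mu))$ \textup{(\cite{shelahproper}; see \cite{coxeskew})}. If a weakly presaturated ideal on $\kappa$ concentrates on $A$, then $\wcc(\kappa,A)$ holds \textup{\cite[\S 2]{eskew}}.
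\item\label{fms} If $\lambda>\kappa$ is supercompact, then $\col(\kappa,{<}\lambda)$ forces that $\ns_\kappa$ is precipitous \textup{(\cite{fms}; see also \cite{goldring})}.
\item\label{kakuda} A precipitous ideal on $\kappa$ generates a precipitous ideal in every $\kappa$-c.c.\ extension \textup{\cite{kakuda}}.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{ccpres}
If $\ns_\kappa \rest S$ is strong, then this remains true after $\kappa$-c.c.\ forcing.
\end{lemma}

\begin{proof}
Each new club in $\kappa$ contains an old one, so the old ideal generates the new one, and precipitousness follows from Theorem \ref{facts}(\ref{kakuda}). Each new function from $\kappa$ to $\kappa$ is bounded pointwise by an old one. So if weak presaturation is lost, there are $f : \kappa \to \kappa$ in $V$, a condition $q$, and a name $\dot A$ for a stationary subset of $S$, such that $q$ forces all the sets $\{ \delta \in \dot A : f(\delta)<\psi_\alpha(\delta) \}$ to be nonstationary. By the chain condition, $q$ forces the $\alpha^{th}$ set to miss some fixed club $C_\alpha \in V$.

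Let $A'$ be the set of $\delta$ that some extension of $q$ puts into $\dot A$. Then $A'$ is a stationary subset of $S$ in $V$, and $f \geq \psi_\alpha$ on $A' \cap C_\alpha$ for every $\alpha$. This contradicts the hypothesis.
\end{proof}

\section{Stepping down to weak square}
\label{sec:zfc}

A $\square^*_\mu$-sequence assigns to each limit ordinal $\beta<\mu^+$ a nonempty family $\calC_\beta$ of at most $\mu$ clubs in $\beta$, all of order-type at most $\mu$, so that $C \cap \gamma \in \calC_\gamma$ whenever $\gamma<\beta$ is a limit point of some $C \in \calC_\beta$. By Jensen \cite{jensen}, there is such a sequence exactly when there is a special $\mu^+$-Aronszajn tree.

We interpolate a principle between cardinal arithmetic and weak square. It says that few small pieces are needed to assemble long well-orders, and its advantage is that the weak Chang's Conjecture passes it from one cardinal to the previous one.

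In this section $\mu$ is regular and uncountable. Well-orders are reflexive, and $W \rest z$ means $W \cap (z \times z)$.

\begin{definition*}
A well-order $W$ of a set $x$ is \emph{built from} $\calR$ if the set of $z \in [x]^{<\mu}$ with $W \rest z \in \calR$ is $\subseteq$-cofinal in $[x]^{<\mu}$. For a cardinal $\nu \geq \mu$, $\wo(\mu,\nu)$ asserts that there is a set $\calR$ of size at most $\nu$ such that the well-orders of $\nu$ built from $\calR$ have order-types unbounded in $\nu^+$.
\end{definition*}

If $\nu^{<\mu} = \nu$, then $\wo(\mu,\nu)$ holds trivially. Recall also that for $\mu \leq \nu<\mu^{+\omega}$, the set $[\nu]^{<\mu}$ has a cofinal subset of size $\nu$. This follows by induction, since each member of $[\nu]^{<\mu}$ is bounded in $\nu$.

\begin{lemma}
\label{stepdown}
Suppose $\mu \leq \nu < \mu^{+\omega}$. Then $\wo(\mu,\nu^+)$ and $\wcc(\nu^+,\cof({\geq}\mu))$ together imply $\wo(\mu,\nu)$.
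\end{lemma}

\begin{proof}
Let $\kappa = \nu^+$, and let $\vec R = \la R_i : i<\kappa \ra$ enumerate a witness $\calR$ to $\wo(\mu,\kappa)$. Let $\chi$ be large, and apply the weak Chang's Conjecture to $\mathfrak A = \la H_\chi,\in,\lhd,\mu,\nu,\vec R \ra$ to obtain $\delta<\kappa$ with $\cf(\delta) \geq \mu$. Note that $|\delta| = \nu$. Put $\calR_0 = \{ R_i : i<\delta \}$. It suffices to find, for each $\alpha<\kappa$, a well-order of $\delta$ that is built from $\calR_0$ and has order-type at least $\alpha$.

Choose $M \prec \mathfrak A$ with $M \cap \kappa = \delta$ and $\ot(M \cap \kappa^+)>\alpha$, and choose $\gamma \in M \cap \kappa^+$ with $\ot(M \cap \gamma) = \alpha$. In $M$ there is a well-order $W$ of $\kappa$, built from $\calR$, of some order-type $\gamma' \geq \gamma$. The isomorphism of $\la \kappa,W \ra$ with $\gamma'$ maps $\delta$ onto $M \cap \gamma'$. Hence $W \rest \delta$ has order-type at least $\alpha$.

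Now let $z \in [\delta]^{<\mu}$. Since $\cf(\delta) \geq \mu$, there is $\beta<\delta$ with $z \subseteq \beta$. Some cofinal subset of $[\beta]^{<\mu}$ of size at most $\nu$ is an element of $M$, and hence a subset of $M$. So $z \subseteq z'$ for some $z' \in M \cap [\kappa]^{<\mu}$. By elementarity, we may enlarge $z'$ within $M \cap [\kappa]^{<\mu}$ so that $W \rest z' \in \calR$. Then $z' \subseteq \delta$ and $W \rest z' \in \calR \cap M = \calR_0$. Thus $W \rest \delta$ is built from $\calR_0$.
\end{proof}

The claim in the next proof is a version of the central argument of Cox and Eskew \cite{coxeskew}, which is also used in \cite[\S 3]{eskew}.

\begin{lemma}
\label{wosquare}
$\wo(\mu,\mu)$ implies $\square^*_\mu$.
\end{lemma}

\begin{proof}
Let $\calR$ be a witness, and call a well-order of $\mu$ \emph{good} if it is built from $\calR$. For good $W$, let $h_W$ be the isomorphism of $\la \mu,W \ra$ with an ordinal. Take a large $\chi$ and $N \prec H_\chi$ of size $\mu$ with $(\mu+1) \cup \calR \subseteq N$. If $W$ is good and $i<\mu$, then $W \rest i \in N$, since it is the restriction to $i$ of a member of $\calR$.

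\begin{claim}
\label{independent}
Let $\beta<\mu^+$. The family
$$\calP_\beta = \{ h_W[s] \cap \beta : s \in N \cap [\mu]^{<\mu} \}$$
is the same for all good $W$ of order-type at least $\beta$.
\end{claim}

\begin{proof}[Proof of claim]
Let $W$ and $W'$ be two such well-orders, and let $s \in N \cap [\mu]^{<\mu}$. For club-many $i<\mu$, we have $h_W[i] \cap \beta = h_{W'}[i] \cap \beta$. Fix such an $i$ with $s \subseteq i$. Call the common value $u$, and let $\eta = \ot(u) < \mu$.

Let $e$ and $e'$ be the isomorphisms of $W \rest i$ and $W' \rest i$ with ordinals. Both lie in $N$. For $a<i$, we have $h_W(a)<\beta$ if and only if $e(a)<\eta$, and in that case $h_W(a)$ is the $e(a)^{th}$ element of $u$. The same is true of $W'$ and $e'$. Hence $s' = (e')^{-1}[e[s] \cap \eta]$ belongs to $N$ and satisfies $h_{W'}[s'] = h_W[s] \cap \beta$. The claim follows by symmetry.
\end{proof}

Note that $|\calP_\beta| \leq \mu$. For each limit $\alpha<\mu^+$, choose a good $W$ of order-type at least $\alpha$, write $h = h_W$, and let
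$$r = \{ a<\mu : h(a)<\alpha, \text{ and } h(b)<h(a) \text{ for all } b<a \text{ with } h(b)<\alpha \}.$$
Put $A_\alpha = h[r]$. Since $h$ is increasing on $r$, we have $\ot(A_\alpha) \leq \mu$. Given $\beta<\alpha$, let $i$ be least such that $\beta \leq h(i)<\alpha$. Then $i \in r$, which shows that $A_\alpha$ is cofinal in $\alpha$, and $A_\alpha \cap \beta = h[r \cap i]$. The set $r \cap i$ is definable from $W \rest i$ and the ordinal $\ot(h[i] \cap \alpha)<\mu$, so it is in $N$. Therefore $A_\alpha \cap \beta \in \calP_\beta$.

Let $C_\alpha$ be the closure of $A_\alpha$ in $\alpha$, which also has order-type at most $\mu$. For limit $\beta<\mu^+$, define
$$\calC_\beta = \{ C_\alpha \cap \beta : \alpha \in [\beta,\mu^+) \text{ is a limit ordinal and } \sup(C_\alpha \cap \beta) = \beta \}.$$
These families are nonempty and coherent. Every member of $\calC_\beta$ other than $C_\beta$ is the closure in $\beta$ of a member of $\calP_\beta$, so $|\calC_\beta| \leq \mu$.
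\end{proof}

\begin{theorem}
\label{zfc}
Suppose $\mu$ is regular and uncountable, $1 \leq n<\omega$, and $2^{<\mu} \leq \mu^{+n}$. If $\wcc(\mu^{+k},\cof({\geq}\mu))$ holds for $1 \leq k \leq n$, then $\square^*_\mu$ holds.
\end{theorem}

\begin{proof}
Since $[\mu^{+n}]^{<\mu}$ has a cofinal subset of size $\mu^{+n}$, the hypothesis gives $(\mu^{+n})^{<\mu} = \mu^{+n}$, and so $\wo(\mu,\mu^{+n})$. Apply Lemma \ref{stepdown} $n$ times, and then Lemma \ref{wosquare}.
\end{proof}

The case $n = 1$ is Eskew's theorem \cite{eskew}. Using Theorem \ref{facts}(\ref{satwcc}), we obtain:

\begin{corollary}
\label{allomegan}
Suppose $\omega_n$ carries a presaturated ideal for every $n$ with $2 \leq n<\omega$.
\begin{enumerate}
\item If $k<\omega$ and there is no special $\omega_{k+2}$-Aronszajn tree, then $2^{\omega_k} > \aleph_\omega$.
\item If $\aleph_\omega$ is a strong limit, then there is a special $\omega_n$-Aronszajn tree for every $n$ with $1 \leq n<\omega$.
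\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{zfc} with $\mu = \omega_{k+1}$, noting that $2^{\omega_k} \neq \aleph_\omega$ by K\"onig's Theorem. Part (2) follows from (1) and the existence of a special $\omega_1$-Aronszajn tree.
\end{proof}

\section{Chang's Conjecture and slim models}
\label{sec:slim}

From now on, $\mu$ is singular. The principle $(\nu^+,\nu) \chang_\mu (\mu^+,\mu)$ says that for every $F : (\nu^+)^{<\omega} \to \nu^+$, some $z \subseteq \nu^+$ closed under $F$ satisfies $\mu \subseteq z$, $|z| = \mu^+$, and $|z \cap \nu| = \mu$. Let us call $\nu>\mu$ a \emph{Chang cardinal for $\mu$} if this principle holds, $\nu$ is a strong limit, and $\cf(\nu) = \cf(\mu)$.

Suppose $\nu$ is a Chang cardinal for $\mu$, $\chi>\nu^+$ is regular, and $x \subseteq H_\chi$ has size at most $\mu$. By applying the principle to the Skolem functions of a structure that includes an enumeration of $x$, we get $Z \prec H_\chi$ such that
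\begin{equation}
\label{changmodel}
x \cup \mu \cup \{ \mu,\nu \} \subseteq Z, \qquad |Z| = |Z \cap \nu^+| = \mu^+, \qquad |Z \cap H_\nu| = \mu.
\end{equation}
The last equation uses $|H_\nu| = \nu$. Any such $Z$ is cofinal in $\nu$, because $\cf(\nu) \subseteq Z$.

The next lemma adapts the method of Eskew and Hayut \cite{eh,ehsing}, in which one applies an elementary embedding to a whole sequence of potential counterexamples.

\begin{lemma}
\label{manychang}
Suppose $\rho$ is extendible and $\mu>\rho$ is a strong limit with $\cf(\mu)<\rho$. Then there is a proper class of Chang cardinals for $\mu$.
\end{lemma}

\begin{proof}
For each $\zeta<\rho$, choose $F_\zeta : (\mu^+)^{<\omega} \to \mu^+$, taking it to be a counterexample to $(\mu^+,\mu) \chang_\zeta (\zeta^+,\zeta)$ whenever $\zeta$ is an infinite cardinal for which there is one. Given a limit ordinal $\eta>\mu^+$, let $i : V_\eta \to V_{\eta'}$ be elementary, with critical point $\rho$ and $i(\rho)>\eta$. Let $\nu = i(\mu)>\eta$. Then $\nu$ is a strong limit and $i(\mu^+) = \nu^+$. Since $\cf(\mu)<\rho$, we have $\nu = \sup i[\mu]$ and $\cf(\nu) = \cf(\mu)$.

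Let $F$ be the term of $i(\la F_\zeta : \zeta<\rho \ra)$ with index $\mu$. If $(\nu^+,\nu) \chang_\mu (\mu^+,\mu)$ fails, then $F$ is a counterexample. Consider
$$y = \{ i(g)(a) : g : \rho^{<\omega} \to \mu^+ \text{ and } a \in (\mu+1)^{<\omega} \}.$$
This set contains $\mu \cup i[\mu^+]$. It is closed under $F$, because the index $\mu$ is available as an argument. If $i(g)(a)<\nu$, then $i(g)(a)<i(\mu')$ for some $\mu'<\mu$, and we may assume that $g$ maps into $\mu'$. As $\mu$ is a strong limit, there are only $\mu$ bounded functions from $\rho^{<\omega}$ to $\mu$. Thus $|y \cap \nu| = \mu$. The closure of $\mu \cup i[\mu^+]$ under $F$ now shows that $F$ is not a counterexample.
\end{proof}

\begin{definition*}
A pair $\la \mu,\lambda \ra$ is \emph{suitable} if $\mu$ is a singular strong limit, $\lambda>\mu$ is supercompact, and the Chang cardinals for $\mu$ are unbounded in $\lambda$.
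\end{definition*}

\begin{lemma}
\label{suitable}
\leavevmode
\begin{enumerate}
\item\label{getsuitable} If $\rho$ and $\mu$ are as in Lemma \ref{manychang} and $\lambda>\mu$ is supercompact, then $\la \mu,\lambda \ra$ is suitable.
\item\label{keepsuitable} If $\la \mu,\lambda \ra$ is suitable, and $\mathbb R \in V_\lambda$ preserves $\mu^+$ and keeps $\mu$ a strong limit cardinal, then $\mathbb R$ forces that $\la \mu,\lambda \ra$ is suitable.
\end{enumerate}
\end{lemma}

\begin{proof}
The existence of a Chang cardinal for $\mu$ above a given ordinal is a $\Sigma_2$ statement, and $V_\lambda \prec_{\Sigma_2} V$ for supercompact $\lambda$. This gives (\ref{getsuitable}).

For (\ref{keepsuitable}), let $G \subseteq \mathbb R$ be generic. Then $\lambda$ remains supercompact in $V[G]$. We check that each Chang cardinal $\nu$ for $\mu$ with $\mathbb R \in H_\nu$ remains one. It is clearly still a strong limit of the same cofinality as $\mu$.

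Given a name $\dot F$ for a function from $(\nu^+)^{<\omega}$ to $\nu^+$, take $Z \in V$ as in (\ref{changmodel}) with $\mathbb R,\dot F \in Z$. Then $Z[G] \cap \nu^+$ is closed under $\dot F^G$, contains $\mu$, and has size $\mu^+$. If $\tau \in Z$ and $\tau^G<\nu$, pick $\nu' \in Z \cap \nu$ above $\tau^G$. The set
$$\{ \la r,\gamma \ra \in \mathbb R \times \nu' : r \Vdash \tau = \check\gamma \}$$
belongs to $Z \cap H_\nu$, and together with $G$ it determines $\tau^G$. Hence $|Z[G] \cap \nu| = \mu$.
\end{proof}

For the rest of this section and the next, fix a suitable pair $\la \mu,\lambda \ra$, and let $\theta = \cf(\mu)$ and $\kappa = \mu^+$. Note that $\mu^{<\theta} = \mu$. The following models are the ones for which we can build master conditions in a $\kappa$-closed forcing.

\begin{definition*}
A set $X$ is \emph{slim} if $\mu+1 \subseteq X$, $X$ is closed under sequences of length less than $\theta$, and $X = \bigcup_{\zeta<\theta} x_\zeta$ for some sets $x_\zeta \in X$ of size less than $\mu$.
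\end{definition*}

Slim sets have size $\mu$. If $K \prec H_\chi$, $S \in K$, and $B \subseteq S$ is nonempty, we write
$$K[B] = \{ g(b) : g \in K \text{ is a function on } S \text{ and } b \in B \},$$
and $K[p]$ for $K[\{p\}]$. This does not depend on the choice of $S$.

\begin{lemma}
\label{slimfacts}
Let $\chi>\lambda$ be regular.
\begin{enumerate}
\item\label{slimchain} Suppose $\cf(\delta) = \theta$ and $\la X_i : i<\delta \ra$ is an $\in$-increasing chain of elementary submodels of $H_\chi$, each of size $\mu$ and containing $\mu+1$. Then its union is slim.
\item\label{slimcut} If $K \prec H_\chi$ is slim and $\nu \in K$ is a cardinal of cofinality $\theta$ with $\mu<\nu<\lambda$, then $K \cap H_\nu$ is slim.
\item\label{slimadjoin} Suppose $K \prec H_\chi$ is slim, $S \in K$, and $B \subseteq S$ is either slim or a singleton. Then $K \cup B \subseteq K[B] \prec H_\chi$, and $K[B]$ is slim.
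\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{slimchain}) The set $X_i^{<\theta}$ is an element of $X_{i+1}$ of size $\mu$, so it is contained in $X_{i+1}$. Also, $X_i$ is a union of $\theta$ members of $X_{i+1}$ of size less than $\mu$. Now use a cofinal set of indices of order-type $\theta$.

(\ref{slimcut}) Both $K$ and $H_\nu$ are closed under sequences of length less than $\theta$. Let $\la k_\zeta : \zeta<\theta \ra$ witness that $K$ is slim, and let $\la \nu_\xi : \xi<\theta \ra \in K$ be a sequence of regular cardinals above $\mu$ that is cofinal in $\nu$. The sets $k_\zeta \cap H_{\nu_\xi}$ belong to $K \cap H_\nu$ and cover it.

(\ref{slimadjoin}) The constant functions and the identity show that $K \cup B \subseteq K[B]$.

Next consider a sequence $\la g_i(b_i) : i<\eta \ra$ from $K[B]$, where $\eta<\theta$. We have $\la g_i : i<\eta \ra \in K$. If $B$ is slim, then $\vec b = \la b_i : i<\eta \ra \in B$, and the given sequence is the value at $\vec b$ of a function in $K$. If $B = \{p\}$, it is the value at $p$ of $x \mapsto \la g_i(x) : i<\eta \ra$. This proves closure.

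In particular, any finite tuple from $K[B]$ has the form $g(b)$. For any formula $\varphi$, the model $K$ contains a function on $S$ that picks a witness to $\exists y\, \varphi(g(x),y)$ in $H_\chi$ for each $x$ that has one. So $K[B] \prec H_\chi$.

Finally, let $\la k_\zeta : \zeta<\theta \ra$ be as above. If $B$ is slim, as witnessed by $\la b_\xi : \xi<\theta \ra$, put
$$y_{\zeta,\xi} = \{ g(b) : g \in k_\zeta \text{ is a function on } S \text{ and } b \in b_\xi \}.$$
In the singleton case, use $b_\xi = \{p\}$. Each $y_{\zeta,\xi}$ has size less than $\mu$ and is definable from members of $K[B]$. Their union is $K[B]$.
\end{proof}

Let $\chi = (2^\lambda)^+$, and let $\chi'$ be regular with $H_\chi \in H_{\chi'}$. We come to the key step.

\begin{lemma}
\label{endext}
Suppose $K \prec H_\chi$ and $X \prec H_{\chi'}$ are slim, with $\lambda \in K \in X$. For all $\beta_0<\lambda$ and $\xi<\kappa$, there are a slim $Y \prec H_\chi$ and ordinals $\alpha,\beta \in Y \cap \lambda$ such that:
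\begin{enumerate}
\item $K \subseteq Y$;
\item $\beta>\beta_0$ is inaccessible and $Y \cap V_\beta = X \cap V_\lambda$;
\item $\ot(Y \cap \alpha)>\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calU \in X$ be a normal measure on $\lambda$. Pick $\beta \in \bigcap(\calU \cap X)$ above $\beta_0$. Then $\beta$ is inaccessible and $X \cap V_\lambda \subseteq V_\beta$. Let $X' = X[\beta]$, which is slim. If $g \in X$ is a function on $\lambda$ and $g(\beta) \in V_\beta$, then $\{ \gamma : g(\gamma) \in V_\gamma \} \in \calU$. By normality, $g$ is constant on a set in $\calU \cap X$, so $g(\beta) \in X$. Thus
$$X' \cap V_\beta = X \cap V_\lambda.$$

By elementarity, $X'$ has as elements a Chang cardinal $\nu$ for $\mu$ with $\beta<\nu<\lambda$, and a model $Z \prec H_\chi$ satisfying (\ref{changmodel}) with $x = K$. The set $Z \cap H_\nu$ is an element of $X'$ of size $\mu$, and so
$$Z \cap H_\nu \subseteq B, \quad \text{where } B = X' \cap H_\nu.$$
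Since $|Z \cap \nu^+| = \kappa$, we can choose $\alpha \in Z \cap \nu^+$ with $\ot(Z \cap \alpha)>\xi$. This ordinal need not belong to $X'$. Define
$$K' = K[\la \nu,\alpha \ra], \qquad Y = K'[B].$$
By Lemma \ref{slimfacts}, the sets $B$, $K'$ and $Y$ are slim, and $K \cup B \cup \{\alpha\} \subseteq Y \prec H_\chi$. In particular, $\beta \in Y$. Note that $K' \subseteq Z$.

We claim that $Y \cap H_\nu = B$. Suppose $g \in K'$, $b \in B$, and $g(b) \in H_\nu$. Since $Z$ is cofinal in $\nu$, there is a cardinal $\nu' \in Z \cap \nu$ with $b,g(b) \in H_{\nu'}$. The function $g \cap (H_{\nu'} \times H_{\nu'})$ belongs to $Z \cap H_\nu$, and therefore to $X'$. As $b \in X'$, it follows that $g(b) \in X' \cap H_\nu = B$. This proves the claim, and it gives $Y \cap V_\beta = X' \cap V_\beta = X \cap V_\lambda$.

Finally, let $s \in K'$ be a surjection from $\nu$ to $\alpha$. Since $s \in Z \cap Y$ and $Z \cap \nu \subseteq B$, we have $Z \cap \alpha = s[Z \cap \nu] \subseteq Y$. Hence $\ot(Y \cap \alpha)>\xi$.
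\end{proof}

\section{Strong ideals from the L\'evy collapse}
\label{sec:levy}

Following the pattern of \cite[\S\S 5--6]{eskew}, we first decide the value of a function at $X \cap \kappa$, and then replace $X$ by an end-extension whose order-type exceeds that value.

\begin{theorem}
\label{levy}
If $\la \mu,\lambda \ra$ is suitable, then $\col(\mu^+,{<}\lambda)$ forces that $\ns_{\mu^+} \rest \cof(\cf(\mu))$ is strong.
\end{theorem}

\begin{proof}
Let $\mathbb P = \col(\kappa,{<}\lambda)$. For $\beta<\lambda$, let $\mathbb P_\beta = \col(\kappa,{<}\beta)$, and write $r \rest \beta$ for the part of a condition $r$ that lies in $\mathbb P_\beta$. Precipitousness is given by Theorem \ref{facts}(\ref{fms}).

Suppose some condition $p$ forces that the ideal is not weakly presaturated. Then there are names $\dot A$, $\dot f$, and $\la \dot\sigma_\alpha,\dot C_\alpha : 0<\alpha<\lambda \ra$ in $H_\chi$ such that $p$ forces:
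\begin{itemize}
\item $\dot A \subseteq \kappa \cap \cof(\theta)$ is stationary and $\dot f : \kappa \to \kappa$;
\item $\dot\sigma_\alpha : \kappa \to \alpha$ is onto and $\dot C_\alpha \subseteq \kappa$ is club;
\item $\ot(\dot\sigma_\alpha[\delta]) \leq \dot f(\delta)$ for all $\delta \in \dot A \cap \dot C_\alpha$.
\end{itemize}
By Lemma \ref{slimfacts}(\ref{slimchain}), there is a slim $K \prec H_\chi$ having $\lambda$ and this sequence of names as elements.

\begin{claim}
\label{root}
There are a slim $X \prec H_{\chi'}$ with $K \in X$, ordinals $\delta,\xi<\kappa$, and a condition $q \leq p$ such that:
\begin{enumerate}
\item $X \cap \kappa = \delta$, and $q$ forces that $\delta \in \dot A$ and $\dot f(\delta) = \xi$;
\item for every maximal antichain $\calA \in X$ of $\mathbb P$, $q$ extends a member of $\calA \cap X$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
Let $H \subseteq \mathbb P$ be generic with $p \in H$. In $V[H]$, take a continuous $\in$-increasing chain $\la N_i : i<\kappa \ra$ of elementary submodels of a large $H_{\chi''}$, each of size $\mu$, with $\mu+1 \subseteq N_0$ and $H,K,H_{\chi'}^V \in N_0$. Choose $\delta \in \dot A^H$ with $N_\delta \cap \kappa = \delta$.

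Put $X_i = N_i \cap H_{\chi'}^V$. Since $\mathbb P$ adds no $\mu$-sequences, $\la X_i : i \leq \delta \ra \in V$, and $X_i \in X_{i'}$ for $i<i' \leq \delta$. By Lemma \ref{slimfacts}(\ref{slimchain}), $X = X_\delta$ is slim in $V$. As $H \in N_\delta$, the set $H \cap X$ meets every maximal antichain in $X$. Its union is a condition in $H$. Let $q \in H$ extend this union and $p$, force $\delta \in \dot A$, and decide $\dot f(\delta)$.
\end{proof}

Work in $V$. Apply Lemma \ref{endext} to $K$, $X$ and $\xi$, obtaining $Y$, $\alpha$ and $\beta$ with $q \in \mathbb P_\beta$. Any maximal antichain $\calA \in Y$ of $\mathbb P_\beta$ lies in $V_\beta$ by the $\beta$-chain condition. Hence $\calA \in X$, and $\calA$ is also maximal in $\mathbb P$. So $q$ extends a member of $\calA \cap Y$.

Let $\la y_\zeta : \zeta<\theta \ra$ witness that $Y$ is slim. Let $D_\zeta$ be the intersection of all dense open subsets of $\mathbb P$ that belong to $y_\zeta$. Then $D_\zeta \in Y$, and $D_\zeta$ is dense by $\kappa$-closure. We construct a descending sequence $\la r_\zeta : \zeta<\theta \ra$ in $\mathbb P \cap Y$ such that
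$$q \leq r_\zeta \rest \beta \quad \text{and} \quad r_{\zeta+1} \in D_\zeta.$$
Start with the empty condition. At limit stages take unions, which stay in $Y$ by its closure under sequences of length less than $\theta$. Given $r_\zeta$, the set
$$E = \{ r \rest \beta : r \leq r_\zeta \text{ and } r \in D_\zeta \}$$
is in $Y$ and is dense in $\mathbb P_\beta$ below $r_\zeta \rest \beta$. Choose in $Y$ a maximal antichain of $\mathbb P_\beta$ whose members are either in $E$ or incompatible with $r_\zeta \rest \beta$. The condition $q$ extends some $s \in Y$ from this antichain, and necessarily $s \in E$. By elementarity, there is $r_{\zeta+1} \in D_\zeta \cap Y$ below $r_\zeta$ with $r_{\zeta+1} \rest \beta = s$.

Now $q^* = q \cup \bigcup_{\zeta<\theta} r_\zeta$ is a condition. For every dense open $D \in Y$, it extends a member of $D \cap Y$. So it decides each name in $Y$ for an ordinal, and the value is in $Y$. Since $Y \cap \kappa = \delta$ and $\dot\sigma_\alpha,\dot C_\alpha \in Y$, the condition $q^*$ forces that $\dot\sigma_\alpha[\delta] = Y \cap \alpha$ and that $\dot C_\alpha$ is unbounded in $\delta$. Therefore it forces
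$$\delta \in \dot A \cap \dot C_\alpha \quad \text{and} \quad \ot(\dot\sigma_\alpha[\delta]) = \ot(Y \cap \alpha) > \xi = \dot f(\delta).$$
This is impossible, as $q^* \leq p$.
\end{proof}

\section{Compactness at successors of singular cardinals}
\label{sec:compact}

Assume throughout this section that $\rho<\lambda$ are extendible. Then $\lambda$ is supercompact and a limit of supercompact cardinals \cite{kanamori}. Each result below holds in a set-forcing extension.

\subsection{Above supercompact cardinals}

We first show that the regularity of $\mu$ is needed in the theorems of \cite{coxeskew,eskew}, whatever the cofinality of $\mu$.

\begin{corollary}
\label{anycof}
For each regular $\theta<\rho$, there is an extension with a singular strong limit $\mu$ of cofinality $\theta$ such that $\ns_{\mu^+} \rest \cof(\theta)$ is strong and $\square^*_\mu$ fails.
\end{corollary}

\begin{proof}
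Choose a strong limit $\mu \in (\rho,\lambda)$ of cofinality $\theta$. Use Laver's preparation \cite{laver}, starting above $\theta$, to make the supercompactness of $\rho$ indestructible by $\rho$-directed-closed forcing. By Lemma \ref{suitable}, $\la \mu,\lambda \ra$ is suitable afterwards. Now force with $\col(\mu^+,{<}\lambda)$ and apply Theorem \ref{levy}. The cardinal $\rho$ is still supercompact, and by a theorem of Shelah (see \cite{cfm}), $\square^*_\mu$ fails whenever $\cf(\mu)<\rho<\mu$ for a supercompact $\rho$.
\end{proof}

Fix an increasing sequence $\la \mu_n : n<\omega \ra$ of supercompact cardinals between $\rho$ and $\lambda$. Let $\mu$ be its supremum and $\kappa = \mu^+$. Then $\la \mu,\lambda \ra$ is suitable.

We will use forcings that, for each $n$, factor as a poset of size at most $\mu_n$ followed by a $\mu_n$-closed one. Such a forcing keeps $\mu$ a strong limit cardinal. It also preserves $\kappa$, since otherwise $\kappa$ would acquire cofinality below some $\mu_n$. So Lemma \ref{suitable}(\ref{keepsuitable}) applies. One example is the full-support product
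$$\mathbb C = \prod_{n<\omega} \col(\mu_n,{<}\mu_{n+1}).$$
Another is the full-support iteration of Laver's preparations for the $\mu_n$, with the preparation for $\mu_{n+1}$ starting above $\mu_n$. It makes every $\mu_n$ indestructibly supercompact. We call the resulting extension the \emph{prepared model}.

\begin{corollary}
\label{supercompacts}
Each of the following holds in some extension.
\begin{enumerate}
\item $\mu$ is a limit of $\omega$ supercompact cardinals, so that $\mu^+$ has the tree property, and $\ns_{\mu^+} \rest \cof(\omega)$ is strong.
\item Martin's Maximum holds, $\aleph_\omega$ is a strong limit, and $\ns_{\aleph_{\omega+1}} \rest \cof(\omega)$ is strong.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), force with $\col(\kappa,{<}\lambda)$ over the prepared model. The tree property at the successor of a singular limit of supercompact cardinals is due to Magidor and Shelah \cite{ms}.

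For (2), force Martin's Maximum by a poset of size $\mu_0$ that makes $\mu_0 = \omega_2$ \cite{fms}. Then force with $\mathbb C$, as defined in that extension. Now $\mu = \aleph_\omega$ and $\la \mu,\lambda \ra$ is suitable. Finish with $\col(\kappa,{<}\lambda)$. The last two steps are $\omega_2$-directed-closed, and such forcing preserves Martin's Maximum \cite{larson}.
\end{proof}

\subsection{The tree property at $\aleph_{\omega+1}$}

We use the following result of Hachtman and Sinapova \cite[\S 5]{hs}, which builds on work of Neeman \cite{neeman}. They prove the stronger conclusion $\mathrm{ITP}(\kappa,\kappa)$.

\begin{theorem}[Hachtman--Sinapova]
\label{hs}
Suppose each $\mu_n$ is indestructibly supercompact and $G \subseteq \mathbb C$ is generic. Then there is a strong limit $\delta<\mu_0$ of cofinality $\omega$ such that $\col(\omega,\delta) \times \col(\delta^{++},{<}\mu_0)$ forces over $V[G]$ that $\kappa = \aleph_{\omega+1}$ and that $\kappa$ has the tree property.
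\end{theorem}

To apply Theorem \ref{hs}, we should collapse $\lambda$ before forcing with $\mathbb C$, while Theorem \ref{levy} asks for the opposite order. A known factorization of $\mathbb C$ reconciles the two, and we include its proof.

Let $\mathbb C^*$ be $\mathbb C$ under the ordering $c \leq^* d$ iff $c(n) \leq d(n)$ for all but finitely many $n$. If $c \leq^* d$, then changing finitely many coordinates of $c$ gives a condition below $d$ in $\mathbb C$. So the identity is a projection from $\mathbb C$ to $\mathbb C^*$. For a generic $g \subseteq \mathbb C^*$, the quotient $\mathbb C/g$ is the set $g$ with the ordering of $\mathbb C$.

\begin{lemma}
\label{factor}
$\mathbb C^*$ adds no $\mu$-sequences of ordinals, and it forces that $\mathbb C/\dot g$ is $\kappa$-c.c.
\end{lemma}

\begin{proof}
Let $\la D_\gamma : \gamma<\mu \ra$ be dense open subsets of $\mathbb C^*$. They are invariant under finite changes, and the product of the factors of $\mathbb C$ with index above $n$ is $\mu_{n+1}$-closed. So below any condition we can find a descending sequence $\la p_n : n<\omega \ra$ in $\mathbb C$ such that $p_{n+1}$ agrees with $p_n$ on the first $n+1$ coordinates and lies in $D_\gamma$ for all $\gamma<\mu_n$. A lower bound belongs to every $D_\gamma$.

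Now let $\dot\calA$ be a $\mathbb C^*$-name for a maximal antichain of the quotient. Let $E$ be the set of $c \in \mathbb C$ for which there is $a \geq c$ with $c \Vdash_{\mathbb C^*} a \in \dot\calA$. This set is open in $\mathbb C$. To see that it is dense, let $c \in \mathbb C$ and take a generic $g$ containing $c$. Some $c' \in g$ extends both $c$ and a member $a$ of $\dot\calA^g$. Take $c'' \leq^* c'$ forcing $a \in \dot\calA$, and change finitely many coordinates so that $c'' \leq c'$. Then $c'' \in E$.

Given any $p_0 \in \mathbb C$, construct a descending sequence $\la p_n : n<\omega \ra$ and maximal antichains $\calB_n$ of the product of the first $n$ factors, such that
$$s^\frown p_{n+1} \rest [n,\omega) \in E \quad \text{for all } s \in \calB_n.$$
At step $n$, we choose the members of $\calB_n$ one at a time, strengthening the tail each time. This process ends in fewer than $\mu_n$ steps because the product of the first $n$ factors is $\mu_n$-c.c., and the tails have lower bounds because the remaining product is $\mu_n$-closed. For $s \in \calB_n$, let $a_{n,s}$ witness the displayed membership in $E$. Let $p^*$ be a lower bound of the $p_n$.

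Suppose $g$ is generic and $p^* \in g$. Then every $a_{n,s}$ is in $\dot\calA^g$. Any $a \in \dot\calA^g$ has an extension $c \in g$ with $c \leq^* p^*$. Choose $n$ with $c \rest [n,\omega) \leq p^* \rest [n,\omega)$, and let $t$ extend both $c \rest n$ and some $s \in \calB_n$. Then $t^\frown c \rest [n,\omega)$ is a member of $g$ below both $a$ and $a_{n,s}$, so $a = a_{n,s}$. Hence $|\dot\calA^g| \leq \mu$.
\end{proof}

\begin{theorem}
\label{main}
If there are two extendible cardinals, then there is a forcing extension in which:
\begin{enumerate}
\item $\aleph_\omega$ is a strong limit;
\item $\aleph_{\omega+1}$ has the tree property;
\item $\ns_{\aleph_{\omega+1}} \rest S$ is strong for some stationary $S \subseteq \aleph_{\omega+1} \cap \cof(\omega)$.
\end{enumerate}
In particular, $\wcc(\aleph_{\omega+1},\cof(\omega))$ holds there.
\end{theorem}

\begin{proof}
Let $V$ be the prepared model, and let $S = (\kappa \cap \cof(\omega))^V$. Let $H \times G$ be generic for $\col(\kappa,{<}\lambda) \times \mathbb C$, and let $g \subseteq \mathbb C^*$ be the generic induced by $G$.

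In $V[H]$, the $\mu_n$ are still indestructibly supercompact, and $\mathbb C$ has the same definition as in $V$. By Theorem \ref{hs} applied over $V[H]$, there is a further extension $V[H][G][L]$, by a poset of size $\mu_0$, in which $\kappa = \aleph_{\omega+1}$ has the tree property. There $\mu = \aleph_\omega$ is a strong limit.

By Lemma \ref{factor} in $V$, the model $V[g]$ has no new $\mu$-sequences. So $\la \mu,\lambda \ra$ is suitable in $V[g]$, and $H$ is generic over $V[g]$ for $\col(\kappa,{<}\lambda)^{V[g]}$. By Theorem \ref{levy}, $\ns_\kappa \rest S$ is strong in $V[g][H] = V[H][g]$.

By Lemma \ref{factor} in $V[H]$, the model $V[H][G]$ is a $\kappa$-c.c.\ extension of $V[H][g]$, and therefore so is $V[H][G][L]$. Lemma \ref{ccpres} shows that $\ns_\kappa \rest S$ is strong in the final model.
\end{proof}

By \cite{ehsing}, the weak Chang's Conjecture in Theorem \ref{main} cannot be improved to $(\aleph_{\omega+2},\aleph_{\omega+1}) \chang (\aleph_{\omega+1},\aleph_\omega)$. Lemma \ref{endext} is consistent with this because it produces a different model $Y$ for each $\xi$, and these models need not end-extend one another. We do not know whether the ideal can be improved.

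\begin{question*}
Can the successor of a singular strong limit cardinal have the tree property and carry a presaturated, or even saturated, ideal?
\end{question*}

Corollary \ref{allomegan} leaves only one way for the tree property at $\omega_2$ to coexist with saturated ideals on all the $\omega_n$.

\begin{question*}
Is it consistent, necessarily with $2^\omega>\aleph_\omega$, that $\omega_2$ has the tree property and every $\omega_n$ with $n \geq 2$ carries a saturated ideal?
\end{question*}

\end{document}
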